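\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\gn}{\mathfrak n}
\newcommand{\bk}{\mathbf k}
\newcommand{\Par}{\mathtt{Par}}
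\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\title{Catalan functions and the minors of a staircase matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kato's geometric realization of Catalan functions,
including the Chen--Haiman vanishing theorem, for all root ideals and all
partitions. The vanishing comes from an explicit product of minors on a tower
of projective bundles, and the character formula from Hartogs' theorem.
The proof uses no Kac--Moody groups, Demazure modules, crystals, or
Bott--Samelson resolutions.
\end{abstract}

\section*{Introduction}

Let $X$ be the flag variety of $G=\GL(n,\C)$. Each root ideal $\Psi$ singles out
a homogeneous subbundle $T^*_\Psi X$ of $T^*X$, and the Euler characteristics of
line bundles on $T^*_\Psi X$ give the Catalan functions. Among them are the
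modified Hall--Littlewood polynomials, their parabolic versions~\cite{SW00}, and
the $k$-Schur functions~\cite{BMPS}. Following Broer~\cite{Bro94} and
Shimozono--Weyman~\cite{SW00}, Chen and Haiman~\cite{Che10} conjectured that
dominant line bundles on $T^*_\Psi X$ have no higher cohomology. Strictly dominant
weights are covered by~\cite{MvdK92,Pan10}, and the predicted Schur positivity was
established by Blasiak, Morse, and Pun~\cite{BMP}. Kato~\cite{Kat23} proved the
conjecture by compactifying $T^*_\Psi X$. The purpose of this paper is to give an
elementary proof of his main theorem.

Write $\Par$ for the set of partitions with at most $n$ parts, and $V(\mu)$ for the
irreducible $G$-module with character $s_\mu$ ($\mu\in\Par$). Let $\C_{m\delta}$ be the
character of $\C^\times$ of weight $m$. For a $(G\times\C^\times)$-module $M$, let $M^\vee$ be its
graded dual and $\gch M$ its character, in which $\C_{m\delta}$ contributes $q^m$.
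The Catalan function of $\Psi$ and $\la\in\Par$ is
\[
H(\Psi;\la):=\sum_{i,m\in\Z,\ \mu\in\Par}(-1)^iq^ms_\mu\,
\dim\Hom_{G\times\C^\times}\bigl(V(\mu)\boxtimes\C_{-m\delta},
H^i(T^*_\Psi X,\cO(\la))^\vee\bigr).
\]

\begin{fthm}[Kato~\cite{Kat23}]\label{fthm:main}
Let $\Psi$ be a root ideal. The $(G\times\C^\times)$-variety $\sX_\Psi$ of \S\ref{sec:X} is
smooth and projective, and the following hold.
\begin{enumerate}
\item $T^*_\Psi X$ embeds equivariantly in $\sX_\Psi$ as an open subset.
\item For $\la\in\Par$, the bundle $\cO_{T^*_\Psi X}(\la)$ extends to an equivariant line
bundle $\cO_{\sX_\Psi}(\la)$ with
\[
H^{>0}(\sX_\Psi,\cO_{\sX_\Psi}(\la))=0,\qquad
\gch H^0(\sX_\Psi,\cO_{\sX_\Psi}(\la))^\vee=[H(\Psi;\la)]_{q\mapsto q^{-1}}.
\]
\item The complement of $T^*_\Psi X$ is the support of an effective equivariant
Cartier divisor $\partial$, and for all $\la\in\Par$ and $m\ge0$ we have
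\[
H^{>0}(\sX_\Psi,\cO_{\sX_\Psi}(\la+m\partial))=0,\qquad
H^{>0}(T^*_\Psi X,\cO_{T^*_\Psi X}(\la))=0.
\]
The last vanishing also holds over partial flag varieties
{\rm(}Corollary~\ref{cor:pv}{\rm)}.
\end{enumerate}
\end{fthm}

In~\cite{Kat23}, the variety $\sX_\Psi$ is built from affine Demazure functors. The
vanishing is derived from Joseph's theorem on Demazure flags~\cite{Jos06}, and the
character formula from the rotation theorem of~\cite{BMP} and a rearrangement of
those functors. Kamnitzer~\cite{Kam24} described $\sX_\Psi$ by chains of lattices, in
the spirit of Lusztig~\cite{Lus81}, and we take his description as the definition.
The closest earlier simplification that we know is due to
Grantcharov~\cite{Gra26}. For nilradicals of parabolic subalgebras, he reads the
open immersion off the lattice model and reproves the vanishing. He does so by
passing to an affine Bott--Samelson variety and quoting its Borel--Weil
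theorem~\cite{LLM02}.

Our proof replaces these inputs by two observations. The first is that a tower of
projective bundles over $\sX_\Psi$ has a chart consisting of unitriangular matrices
of staircase shape. Each maximal diagonal segment of the staircase is the main
diagonal of a minor, and this minor extends to a global section of a line bundle.
The product of these minors gives a Frobenius splitting along an ample divisor,
and hence the vanishing. The second is that, for $\Psi\ne\varnothing$, the variety
$\sX_\Psi$ is the quotient by a Borel subgroup of a vector space with a subset of
codimension at least two removed. This turns the character formula into the
Cauchy identity.

The splitting technique is classical~\cite{MR85,RR85,BK05}, and so is its
verification by a leading term~\cite{LMP98,Knu09}. Mehta and van der
Kallen~\cite{MvdK92} split $T^*X$ by a product of minors, and our decomposition of
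the anticanonical class is modelled on that for Bott--Samelson varieties
(see~\cite{LT04}). The passages from $\sX_\Psi$ to $T^*_\Psi X$ and to partial flag
varieties are Kato's.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and
proves a standard vanishing criterion. Section~\ref{sec:tower} constructs the
minors. Section~\ref{sec:X} proves Theorem~\ref{fthm:main}.
Section~\ref{sec:cons} deduces the parabolic vanishing and the vanishing over
tame Schubert varieties, and checks that our $\sX_\Psi$ is the variety
of~\cite{Kat23}. The further results of that paper on filtrations, simple heads,
monotonicity, and nonsymmetric characters are not treated here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights and root ideals}

Fix $n>1$, and let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Let $M_n$ be the
space of $n\times n$ matrices and $B\subset G$ the upper triangular subgroup, so that
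$X=G/B$. We view $\la\in\Z^n$ as a character of $B$. The monoid $\Par$ is generated by
$\varpi_j:=(1^j,0^{n-j})$ for $1\le j\le n$.

A \emph{root ideal} is a set of positive roots of the form
$\Psi=\{\epsilon_i-\epsilon_j\mid i\le h_j\}$, where $0\le h_1\le\dots\le h_n$ and $h_j<j$. We put
\[
\gn(\Psi):=\{x\in M_n\mid x_{ij}=0\text{ for }i>h_j\},\qquad
T^*_\Psi X:=G\times^B\gn(\Psi).
\]
As in~\cite{Kat23}, an element $\zeta\in\C^\times$ multiplies the fibers by $\zeta^{-1}$, and
$\cO_{T^*_\Psi X}(\la)$ is the pullback of $\cO_X(\la):=G\times^B\C_{-\la}$.

\subsection{A vanishing criterion}

Let $Z$ be a smooth connected projective variety over an algebraically closed field
of characteristic $p>0$, with absolute Frobenius $\Fr$. We need one fact
from~\cite[\S1.3]{BK05}. Iterating the trace $\Fr_*\omega_Z\to\omega_Z$ gives, for $r\ge1$, an
$\cO_Z$-linear map
\[
\Tr\colon\Fr^r_*\bigl(\omega_Z^{1-p^r}\bigr)\longrightarrow\cO_Z .
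\]
On an open subset $\A^N\subset Z$, with $\omega_Z$ trivialized by $dt_1\wedge\dots\wedge dt_N$, it sends
$\prod t_i^{a_i}$ to $\prod t_i^{(a_i+1)/p^r-1}$ if all these exponents are integers, and to zero
otherwise. In particular, $\Tr(s)$ is nonzero at the origin if the monomial
$(t_1\cdots t_N)^{p^r-1}$ occurs in $s$.

\begin{lem}[cf.~\cite{MR85,RR85,LMP98}]\label{lem:crit}
Let $D$ be the zero divisor of a section $f$ of a line bundle on $Z$. Assume:
\begin{enumerate}
\item[\rm(a)] on some open subset $\A^N\subset Z$, and for some positive weights of the
coordinates, $f=t_1\cdots t_N+(\text{terms of higher weight})$;
\item[\rm(b)] $\cO_Z(-K_Z-D)$ is globally generated;
\item[\rm(c)] there is an effective ample divisor $A$ with $\supp A\subset\supp D$.
\end{enumerate}
Then $H^{>0}(Z,\cL)=0$ for every globally generated line bundle $\cL$.
\end{lem}

\begin{proof}
Choose a section $g$ of $\cO_Z(-K_Z-D)$ that is nonzero at the origin of $\A^N$, and
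$r\ge1$ with $A\le(p^r-1)D$. Then $s:=(fg)^{p^r-1}$ is a section of $\omega_Z^{1-p^r}$ whose term
of lowest weight is a nonzero multiple of $(t_1\cdots t_N)^{p^r-1}$. So the global
function $\Tr(s)$ is a nonzero constant, and the composite
\[
\cO_Z\longrightarrow\Fr^r_*\cO_Z\longrightarrow\Fr^r_*\cO_Z(A)
\xrightarrow{\ s\ }\Fr^r_*\bigl(\omega_Z^{1-p^r}\bigr)\xrightarrow{\ \Tr\ }\cO_Z
\]
is an isomorphism. By the projection formula, $H^i(Z,\mathcal M)$ therefore embeds in
both $H^i(Z,\mathcal M^{p^r})$ and $H^i(Z,\mathcal M^{p^r}(A))$, for any line bundle $\mathcal M$. The second
embedding takes us from $\cL$ to the ample bundle $\cL^{p^r}(A)$. The first then takes us
to arbitrarily high powers of this bundle, where Serre vanishing applies.
\end{proof}

\section{Towers of projective bundles and their minors}\label{sec:tower}

In this section the base field $\Bbbk$ is algebraically closed of any characteristic.
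Let $\V:=\Bbbk^n[y]$ be the space of vector-valued polynomials. To a flag
$0=F_0\subset F_1\subset\dots\subset F_m\subset\V$ with $\dim F_j=j$ we attach a second flag
\[
E_i:=\langle e_1,\dots,e_i\rangle\quad(0\le i\le n),\qquad
E_{n+j}:=\Bbbk^n\oplus yF_j\quad(0\le j\le m).
\]
Call a sequence of integers $\bk=(k_1\le\dots\le k_m)$ \emph{admissible} if $j\le k_j<j+n$
for all $j$. We set $k_0:=0$ and $d_j:=k_j-j$, and define
\[
\sY(\bk):=\{F_\bullet\mid F_j\subset E_{k_j}\text{ for }1\le j\le m\},\qquad
\sY_j:=\sY(k_1,\dots,k_j).
\]
The space $E_{k_j}$ depends only on $F_1,\dots,F_{j-1}$, and it contains
$E_{k_{j-1}}\supset F_{j-1}$. Thus
\begin{equation}\label{eqn:tower}
\sY_j=\P(E_{k_j}/F_{j-1})\longrightarrow\sY_{j-1}
\end{equation}
is the $\P^{d_j}$-bundle of lines in a vector bundle. This makes $\sY(\bk)$ a smooth
connected projective variety. The same construction gives a smooth projective
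model over $\Z$.

We regard $F_j$ and $E_i$ as vector bundles. Let $\varpi_j$ denote the class of
$(\det F_j)^\vee$, put $\varpi_j:=0$ for $j\le0$, and put $\epsilon_j:=\varpi_j-\varpi_{j-1}$. Then
$(E_i/E_{i-1})^\vee$ has class $\epsilon_{i-n}$. Each $\varpi_j$ is globally generated, because $F_j$ is
a subbundle of the trivial bundle of polynomials of degree less than $j$.

\begin{thm}\label{thm:van}
If $\bk$ is admissible and $\la\in\sum_{j=1}^m\Z_{\ge0}\varpi_j$, then $H^{>0}(\sY(\bk),\cO(\la))=0$.
\end{thm}

\begin{proof}
By semicontinuity~\cite[III, Theorem~12.8]{Har77}, we may assume that
$\operatorname{char}\Bbbk>0$. If $k_m>m$, we repeat the last entry of $\bk$ until the length is $k_m$.
The new sequence is admissible, and pullback along the added projective bundles
preserves cohomology. So we may also assume that $d_m=0$. We construct a section
$f$ on $\sY:=\sY(\bk)$ to which Lemma~\ref{lem:crit} applies.

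\smallskip\noindent\emph{The minors.}
Let $J:=\{j\mid d_j>0\}$. Given $j\in J$, put $d:=d_j$, and let $a$ be the largest index
with $0\le a<j$ and $d_a\le d$. Then $F_a\subset E_{a+d}$ and $F_j\subset E_{j+d}$, so we can define
\[
f_j:=\det\bigl(F_j/F_a\longrightarrow E_{j+d}/E_{a+d}\bigr),\qquad
S_j:=\{(c+d,c)\mid a<c\le j\}.
\]
Here $f_j$ is a section of a line bundle of class
\begin{equation}\label{eqn:class}
\sum_{(i,c)\in S_j}(\epsilon_c-\epsilon_{i-n}).
\end{equation}
The segments $S_j$ $(j\in J)$ partition the staircase
\[
\Gamma:=\{(i,c)\mid 1\le c\le m,\ c<i\le k_c\}.
\]
Indeed, $S_j\subset\Gamma$ by the choice of $a$. A pair $(c+d,c)\in\Gamma$ lies in $S_j$ exactly
when $j\ge c$, $d_j=d$, and $d_c,\dots,d_{j-1}>d$. We have $d_c\ge d>0=d_m$, and the sequence
$d_\bullet$ drops by at most one at each step. Hence there is exactly one such $j$.
Put $f:=\prod_{j\in J}f_j$.

\smallskip\noindent\emph{Condition} (a).
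Given scalars $(t_{ic})_{(i,c)\in\Gamma}$, put $b_i:=e_i$ for $i\le n$, and define for
$c=1,\dots,m$ in turn
\[
u_c:=b_c+\sum_{c<i\le k_c}t_{ic}b_i,\qquad b_{n+c}:=yu_c,\qquad
F_c:=\langle u_1,\dots,u_c\rangle .
\]
Inductively, $b_1,\dots,b_{k_c}$ is a basis of $E_{k_c}$, and $b_c,\dots,b_{k_c}$ gives a basis of
$E_{k_c}/F_{c-1}$. So the $t_{ic}$ with $c$ fixed are standard affine coordinates on the
fibers of $\sY_c\to\sY_{c-1}$, and we obtain an open subset $\A^\Gamma\subset\sY$.

Complete $(t_{ic})$ to a lower unitriangular $m\times m$ matrix by ones on the diagonal
and zeros elsewhere. In the bases $u_\bullet$ and $b_\bullet$, the section $f_j$ is the minor with
columns $a+1,\dots,j$ and rows $a+d+1,\dots,j+d$. Give $t_{ic}$ the weight $(i-c)^2$; this is
consistent with $t_{cc}=1$. A bijection $\sigma$ from these columns to these rows
satisfies $\sum_c(\sigma(c)-c-d)=0$. Hence the term $\prod_ct_{\sigma(c),c}$, if nonzero, has weight
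\[
\sum_c(\sigma(c)-c)^2=(j-a)d^2+\sum_c(\sigma(c)-c-d)^2 .
\]
The unique term of lowest weight in $f_j$ is therefore $\prod_{(i,c)\in S_j}t_{ic}$, and that of
$f$ is $\prod_{(i,c)\in\Gamma}t_{ic}$. This is~(a). In particular $f\ne0$. Let $D_j$ and $D$ be the
zero divisors of $f_j$ and $f$.

\smallskip\noindent\emph{Condition} (b).
The relative tangent bundle of~\eqref{eqn:tower} is $\Hom(F_j/F_{j-1},E_{k_j}/F_j)$.
This gives the first formula below, and summing~\eqref{eqn:class} over $\Gamma$ column by
column gives the second:
\[
-K_\sY\sim\sum_{j=1}^m(d_j\epsilon_j-\varpi_{k_j-n}+\varpi_j),\qquad
D\sim\sum_{j=1}^m(d_j\epsilon_j-\varpi_{k_j-n}+\varpi_{j-n}).
\]
Hence $-K_\sY-D\sim\varpi_{m-n+1}+\dots+\varpi_m$, which is globally generated.

\smallskip\noindent\emph{Condition} (c).
The divisor $D_j$ is already defined on $\sY_j$. Since $k_j-n<j$, its
class~\eqref{eqn:class} is $\epsilon_j$ plus a class from $\sY_{j-1}$. So $D_j$ is relatively
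ample for~\eqref{eqn:tower}, and it becomes ample when we add a large multiple of
the pullback of an ample divisor on $\sY_{j-1}$. For $j\notin J$ we have $\sY_j=\sY_{j-1}$. By
induction, some positive combination of the $D_j$ is ample on $\sY$.
\end{proof}

\begin{ex}
Let $n=4$ and $\bk=(4,4,5,6)$. In the next section this sequence corresponds to
$\Psi=\{\epsilon_1-\epsilon_3,\epsilon_1-\epsilon_4,\epsilon_2-\epsilon_4\}$. It is extended to $(4,4,5,6,6,6)$, with
$(d_1,\dots,d_6)=(3,2,2,2,1,0)$, and the chart consists of the matrices
\[
\begin{pmatrix}
1&&&&&\\
t_{21}&1&&&&\\
t_{31}&t_{32}&1&&&\\
t_{41}&t_{42}&t_{43}&1&&\\
0&0&t_{53}&t_{54}&1&\\
0&0&0&t_{64}&t_{65}&1
\end{pmatrix}.
\]
We find $f_1=t_{41}$, $f_2=t_{31}t_{42}-t_{32}t_{41}$, $f_3=t_{53}$, and $f_4=t_{64}$. The minor $f_5$
omits the first row and the last column, and its lowest term is
$t_{21}t_{32}t_{43}t_{54}t_{65}$.
\end{ex}

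\section{Construction and properties of \texorpdfstring{$\sX_\Psi$}{the compactification}}\label{sec:X}

We return to $\Bbbk=\C$. Let $z$ be the operator $u\mapsto(u-u(0))/y$ on $\V$. For a root
ideal $\Psi$, the sequence $(n+h_1,\dots,n+h_n)$ is admissible. Following~\cite{Kam24},
we set
\[
\sX_\Psi:=\sY(n+h_1,\dots,n+h_n)
=\{F_1\subset\dots\subset F_n\subset\V\mid\dim F_j=j,\ zF_j\subset F_{h_j}\}.
\]
It is smooth and projective by~\eqref{eqn:tower}. The group $G$ acts on the
coefficients of polynomials, and $\zeta\in\C^\times$ acts by $y\mapsto\zeta^{-1}y$. Tensor products of
the bundles $\cO_{\sX_\Psi}(\varpi_j)=(\det F_j)^\vee$ define equivariant line bundles
$\cO_{\sX_\Psi}(\la)$ for $\la\in\Par$.

Consider the vector space $W:=\gn(\Psi)\times M_n$, with the commuting actions
\[
(g,\zeta)\cdot(x,v):=(\zeta^{-1}x,gv),\qquad(x,v)\cdot b:=(b^{-1}xb,vb)
\]
of $G\times\C^\times$ and $B$. Let $W^\circ\subset W$ be the open subset where $\ker x\cap\ker v=0$.

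\begin{lem}\label{lem:quot}
There is an equivariant principal $B$-bundle $W^\circ\to\sX_\Psi$. Local sections of
$\cO_{\sX_\Psi}(\la)$ correspond to functions $s$ with
\begin{equation}\label{eqn:semi}
s((x,v)\cdot b)=\la(b)\,s(x,v)\qquad(b\in B).
\end{equation}
\end{lem}

\begin{proof}
The injective linear maps $u\colon\C^n\to\V$ that carry the standard flag to a point of
$\sX_\Psi$ form a principal $B$-bundle over $\sX_\Psi$. For such a map, let $v\in M_n$ be its
constant term, and define $x\in\gn(\Psi)$ by $zu=ux$. Then $u=v+yux$, so that
\[
u=v+y\,vx+y^2\,vx^2+\dots+y^{n-1}\,vx^{n-1}.
\]
Conversely, for any $(x,v)\in W$ this formula defines a map $u$ with $zu=ux$ and
constant term $v$. Its kernel is the largest $x$-stable subspace of $\ker v$. As $x$ is
nilpotent, this kernel is zero exactly when $(x,v)\in W^\circ$. These mutually inverse
morphisms respect the actions. Finally, a section of $(\det F_j)^\vee$ is determined
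by its values on $ue_1\wedge\dots\wedge ue_j$, and $b$ rescales this vector by $\varpi_j(b)$.
\end{proof}

The locus $\det v\ne0$ in $W^\circ$ is $\gn(\Psi)\times G$. Its quotient by $B$ is $T^*_\Psi X$, and
on it~\eqref{eqn:semi} describes the sections of $\cO_{T^*_\Psi X}(\la)$. Thus
\begin{equation}\label{eqn:open}
T^*_\Psi X=\sX_\Psi\setminus\supp\partial,\qquad
\cO_{\sX_\Psi}(\la)|_{T^*_\Psi X}=\cO_{T^*_\Psi X}(\la),
\end{equation}
where $\partial$ is the zero divisor of the section $\det v$ of $\cO_{\sX_\Psi}(\varpi_n)$. This
section is a $(G\times\C^\times)$-eigenvector, so $\partial$ is equivariant.

\begin{prop}\label{prop:pol}
For $\la\in\Par$, restriction identifies $H^0(\sX_\Psi,\cO(\la))$ with the sum over
$\mu\in\Par$ of the $V(\mu)^\vee$-isotypic components of $H^0(T^*_\Psi X,\cO(\la))$.
\end{prop}

\begin{proof}
If $\Psi=\varnothing$, then $\sX_\Psi=T^*_\Psi X=X$, and both spaces are $V(\la)^\vee$ by the
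Borel--Weil theorem.

Otherwise $\gn(\Psi)$ contains the matrix unit $x_0$ in position $(1,n)$. The set
$W\setminus W^\circ$ is closed in the irreducible hypersurface $\det v=0$. It is a proper
subset, since $(x_0,v)\in W^\circ$ when $\ker v=\C e_n$. So it has codimension at least two
in $W$, and $\C[W^\circ]=\C[W]$. The restriction map is therefore obtained from the
inclusion
\[
\C[\gn(\Psi)]\otimes\C[M_n]\subset\C[\gn(\Psi)]\otimes\C[G]
\]
by imposing~\eqref{eqn:semi} on both sides. By the Peter--Weyl theorem, $\C[G]$ is the
sum of $V(\mu)^\vee\otimes V(\mu)$ over all dominant weights $\mu$. By the Cauchy identity,
$\C[M_n]$ is the sum of the terms with $\mu\in\Par$. The assertion follows, because $G$
acts trivially on $\C[\gn(\Psi)]$ and commutes with $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fthm:main}]
Part~(1) and the existence of $\partial$ are~\eqref{eqn:open}. As line bundles,
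$\cO(\la+m\partial)\cong\cO(\la+m\varpi_n)$. So Theorem~\ref{thm:van} gives the vanishing on $\sX_\Psi$
in~(2) and~(3).

The inclusion $\jmath$ of the complement of the effective Cartier divisor $\partial$ is an
affine morphism, and $\jmath_*\jmath^*\cO(\la)=\varinjlim_m\cO(\la+m\partial)$. Cohomology commutes with
direct limits~\cite[III, Proposition~2.9]{Har77}, whence
\begin{equation}\label{eqn:lim}
H^i(T^*_\Psi X,\cO(\la))=\varinjlim_mH^i(\sX_\Psi,\cO(\la+m\partial))=0\qquad(i>0).
\end{equation}
Thus only $i=0$ contributes to $H(\Psi;\la)$. By Proposition~\ref{prop:pol}, the
coefficient of $q^ms_\mu$ in $H(\Psi;\la)$ is the multiplicity of $V(\mu)\boxtimes\C_{-m\delta}$ in
$H^0(\sX_\Psi,\cO(\la))^\vee$, and this module has no other constituents. This is the
character formula in~(2).
\end{proof}

\section{Consequences and complements}\label{sec:cons}

\subsection{Further vanishing theorems}

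\begin{cor}[Parabolic vanishing]\label{cor:pv}
Let $P\supset B$ be a parabolic subgroup that stabilizes $\gn(\Psi)$, and suppose that
$\la\in\Par$ extends to a character of $P$. Then the pullback of $G\times^P\C_{-\la}$ to
$G\times^P\gn(\Psi)$ has no higher cohomology.
\end{cor}

\begin{proof}
The map $T^*_\Psi X\to G\times^P\gn(\Psi)$ is a locally trivial fibration with fiber $P/B$,
and $H^\bullet(P/B,\cO)=\C$. Pullback along it therefore preserves the cohomology of line
bundles. Our bundle pulls back to $\cO_{T^*_\Psi X}(\la)$, so~\eqref{eqn:lim} applies.
\end{proof}

This completes Theorem~\ref{fthm:main}. Other choices of $\bk$ give the tame version
of the vanishing~\cite[Theorem~5.1]{Kat23}. Let $\kappa$ be the number of indices $j$
with $h_j=0$. The $\kappa$-th stage of the tower $\sX_\Psi$ is the variety $G/Q$ of flags
$F_1\subset\dots\subset F_\kappa\subset\C^n$. A permutation $w$ is \emph{$\Psi$-tame} if $ws_i<w$ for $\kappa<i<n$.
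Equivalently, the Schubert variety $X(w)\subset X$ is the full preimage of its image
$X_Q(w)\subset G/Q$. Let $\sX_\Psi(w)\subset\sX_\Psi$ be the preimage of $X_Q(w)$. For tame $w$, the
complement of $\partial$ in $\sX_\Psi(w)$ is the restriction $T^*_\Psi X(w)$ of $T^*_\Psi X$ to $X(w)$.

\begin{cor}
If $w$ is $\Psi$-tame and $\la\in\Par$, then $\cO(\la)$ has no higher cohomology on
$\sX_\Psi(w)$ or on $T^*_\Psi X(w)$.
\end{cor}

\begin{proof}
Let $(i_1,\dots,i_\ell)$ be a reduced word for the shortest permutation in $wQ$. Let $Z$
be the variety of sequences $(F^0,\dots,F^\ell)$ of complete flags in $\C^n$ such that
$F^0$ is standard and $F^r_j=F^{r-1}_j$ for $j\ne i_r$. The Bott--Samelson map
$\theta\colon Z\to X_Q(w)$ satisfies $R\theta_*\cO=\cO$~\cite[\S3.3]{BK05}. By flat base change,
so does $Z\times_{G/Q}\sX_\Psi\to\sX_\Psi(w)$.

Define an admissible sequence $\bk$ of length $(\ell+1)n$ by
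\[
d_{(r-1)n+j}:=\delta_{j,i_r},\qquad
d_{\ell n+j}:=\begin{cases}0&(j\le\kappa),\\ n+h_j-j&(j>\kappa),\end{cases}
\]
where $1\le r\le\ell$ and $1\le j\le n$. Let $\V_r\subset\V$ consist of the polynomials of degree
less than $r$, and write $F^{\ell+1}$ for a point of $\sX_\Psi$. The formula
\[
F_{rn+j}=\V_r\oplus y^rF^{r+1}_j\qquad(0\le r\le\ell,\ 1\le j\le n)
\]
identifies $Z\times_{G/Q}\sX_\Psi$ with $\sY(\bk)$, and the pullback of $\varpi_j$ with $\varpi_{\ell n+j}$.
Theorem~\ref{thm:van} now gives the vanishing on $\sX_\Psi(w)$. The vanishing on
$T^*_\Psi X(w)$ follows as in~\eqref{eqn:lim}.
\end{proof}

\subsection{Comparison with the original construction}

The lattice model is known to agree with Kato's variety; see~\cite{Kam24}, and
\cite{Gra26} for the parabolic case. For completeness we check this from the
definitions, along the lines of~\cite{Gra26}. Nothing above depends on it.

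In~\cite{Kat23}, the variety is the multigraded Proj of
$R:=\bigoplus_{\la\in\Par}H^0(Z,\cL(\la))$, where $Z$ is an affine Bott--Samelson variety. Its
word consists of a reduced word for the longest permutation, followed by the
blocks $(n+h_j-1,\dots,j+1,j)$ for $j=\kappa+1,\dots,n$, read modulo $n$. A point of $Z$ is a
sequence of complete lattice chains $L_\bullet$ in $\C(\!(z)\!)^n$ with $L_{r+n}=z^{-1}L_r$. The
sequence starts at the standard chain, with $L_0=\C[\![z]\!]^n$, and a letter $r$ moves
only the lattices with index congruent to $r$. Let $L^j_\bullet$ be the chain reached after
block $j$, or after the initial word if $0\le j\le\kappa$, and put $\La_j:=L^j_j$. The bundle
$\cL(\varpi_j)$ is the dual determinant line of $\La_j$ relative to $\La_0$. It is linearized
to have weight $-\varpi_j$ at the base point, as is $\cO_{\sX_\Psi}(\varpi_j)$.

Block $j$ does not move $L_r$ for $h_j\le r<j$. Since $h_\bullet$ is nondecreasing, we get
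$L^j_r=\La_r$ for $h_j\le r\le j$, and so $\La_{j-1}\subset\La_j\subset z^{-1}\La_{h_j}$. Identify
$\C(\!(z)\!)^n/\La_0$ with $\V$ by $z^{-r-1}\mapsto y^r$. Then $F_j:=\La_j/\La_0$ defines a morphism
$\psi\colon Z\to\sX_\Psi$ with $\psi^*\cO(\la)=\cL(\la)$.

The initial word maps birationally onto $X$. Block $j$ maps birationally onto
$\P(z^{-1}\La_{h_j}/\La_{j-1})$, because a lattice $\La_j\not\subset L^{j-1}_{n+h_j-1}$ has the single preimage
$L^j_r=\La_j+L^{j-1}_{r-1}$ $(j\le r<n+h_j)$. Hence $Z$ maps birationally onto the flag
bundle $X\times_{G/Q}\sX_\Psi$ over $\sX_\Psi$. It follows that $\psi_*\cO_Z=\cO_{\sX_\Psi}$ and
$R=\bigoplus_\la H^0(\sX_\Psi,\cO(\la))$.

The multigraded Proj is glued from the spectra of the degree-zero parts of
$R[s^{-1}]$, for the homogeneous $s$ such that the degrees of the units of $R[s^{-1}]$
span a lattice of rank $n$. The degree of such an $s$ involves every $\varpi_j$, so it is
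ample by the Pl\"ucker embedding. The corresponding chart is thus the affine open
subset $\{s\ne0\}$ of $\sX_\Psi$. These charts cover $\sX_\Psi$, as we see by taking for $s$ a
product of one Pl\"ucker coordinate of each $F_j$. So the two varieties agree,
together with their line bundles.

\end{document}
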